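\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\tup}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\PT}{{\rm PT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\begin{frontmatter}

\title{Almost free groups and unary Delta reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every almost free Abelian group of size $\aleph_{\omega^2+1}$ is free if and only if $\aleph_{\omega^2+1}$ satisfies the $\Delta$-reflection of Magidor and Shelah for functions of one variable. At this cardinal, compactness for Abelian groups therefore implies compactness for transversals of sets of any fixed size below $\aleph_{\omega^2}$, and for coloring numbers. If $\aleph_{\omega^2}$ is a strong limit, it also implies infinitely many instances of Chang's conjecture.
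\end{abstract}

\begin{keyword}
reflection principles, almost free groups, transversals, Chang's conjecture.

\MSC[2020]{Primary: 03E05. Secondary: 03E75, 20K20}
\end{keyword}

\end{frontmatter}

\section{Introduction}

Compactness theorems at small cardinals are usually proved in two steps. One forces a reflection principle from large cardinals, and then one derives the compactness statement from that principle. This leaves open whether the principle was really needed. The classical example concerns Abelian groups. An uncountable Abelian group is \emph{almost free} if all its subgroups of smaller size are free, and the problem is to determine when almost free implies free. At singular cardinals it always does, by Shelah \cite{Shelah75}. At regular uncountable cardinals below $\aleph_{\omega^2}$ it never does, by Magidor and Shelah \cite{MagidorShelah}, who built on work of Eklof \cite{Eklof} and of Milner and Shelah \cite{MilnerShelah}. So the first case that is not settled by these theorems is $\aleph_{\omega^2+1}$.

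For this case Magidor and Shelah introduced the \emph{Delta reflection} (see Section~\ref{sec: prelim}). They forced it at $\aleph_{\omega^2+1}$ from infinitely many supercompact cardinals, and showed that it is a sufficient condition for almost free groups to be free. It also yields compactness for transversals and for the coloring number of graphs (see \cite{MagidorShelah,LHR} and the survey \cite{Honzik}). Later work showed that other standard principles do not describe this kind of compactness. Fontanella and Magidor \cite{FontanellaMagidor} proved that the Delta reflection does not imply the tree property, and Fontanella and Hayut \cite{FontanellaHayut} proved that it is compatible with $\square(\aleph_{\omega^2+1})$, hence with the failure of simultaneous stationary reflection.

In this paper we prove a converse to the theorem of Magidor and Shelah. The Delta reflection can be restated as a property of functions of finitely many variables from $\aleph_{\omega^2+1}$ to $\aleph_{\omega^2}$. We show in ZFC that its restriction to functions of \emph{one} variable is necessary and sufficient for almost free Abelian groups of size $\aleph_{\omega^2+1}$ to be free. It follows that the statement about groups already implies the applications to transversals and graphs just mentioned, and that it is invariant under c.c.c.\ forcing. When $\aleph_{\omega^2}$ is a strong limit, we show that it also implies
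$$(\aleph_{\omega^2+1},\aleph_{\omega^2})\twoheadrightarrow(\nu^+,\nu)$$
for unboundedly many $\nu<\aleph_{\omega^2}$. Instances of Chang's conjecture at singular cardinals were obtained from large cardinals in \cite{LMS,EskewHayut}; here they are derived from a statement about groups. We do not decide whether the unary principle implies the full Delta reflection.

The closest earlier result is Shelah's theorem \cite{Shelah85} that compactness for Abelian groups is equivalent to compactness for transversals of \emph{countable} sets, which we use. Our characterization is in the spirit of the equivalence between the Fodor-type reflection principle and the reflection of uncountable coloring number \cite{FRP,MoreFRP}. The idea of attaching a non-free family to each ladder of a stationary set goes back to \cite{Eklof,MilnerShelah}, and the idea of combining this with a scale is from \cite{MagidorShelah}.

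\section{Preliminaries and notation}\label{sec: prelim}

In this section we define the two reflection principles, compare them, and list the results that we quote. Throughout the paper $\lambda$ is a singular cardinal.

\begin{notation}
For regular $\theta<\lambda$ we let $E_\theta=\{\alpha<\lambda^+\mid\cf\alpha=\theta\}$. For a set of ordinals $C$, $\acc C$ is the set of limit points of $C$ below $\sup C$. The phrase ``stationary in $\delta$'' includes the requirement that $\cf\delta>\omega$. For $S\subseteq\lambda^+$ we let
$$\Tr(S)=\{\delta<\lambda^+\mid S\cap\delta\text{ is stationary in }\delta\}.$$
\end{notation}

Recall that $\Tr(\Tr(S))\subseteq\Tr(S)$. We use Fodor's lemma at an ordinal $\delta$ in the following form: if $C\subseteq\delta$ is a club of order type $\cf\delta>\omega$, then a regressive function from a stationary subset of $C$ into $C$ is constant on a stationary set.

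\begin{notation}
We fix bijections $e_\beta\colon\lambda\to\beta$ for $\lambda\leq\beta<\lambda^+$. An algebra on $\lambda^+$ is \emph{rich} if it has constants for $\lambda$ and for the natural numbers, and its operations include $(\beta,\xi)\mapsto e_\beta(\xi)$ and $(\beta,\alpha)\mapsto e_\beta^{-1}(\alpha)$, with value $0$ where these are undefined.
\end{notation}

If $B$ is a subalgebra of a rich algebra, then $B\cap\beta=e_\beta[B\cap\lambda]$ for every $\beta\in B\setminus\lambda$. Therefore
\begin{equation}\label{eq: order type}
\otp B\leq|B\cap\lambda|^+.
\end{equation}

\begin{definition}[Magidor and Shelah \cite{MagidorShelah}]
$\Delta_{\lambda,\lambda^+}$ holds if, whenever $S\subseteq\lambda^+$ is stationary and $A$ is an algebra on $\lambda^+$ with fewer than $\lambda$ operations, $A$ has a subalgebra $B$ such that $\otp B$ is a regular cardinal below $\lambda$ and $S\cap B$ is stationary in $\sup B$.
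\end{definition}

\begin{definition}\label{def: unary}
The \emph{unary Delta reflection} $\Delta^1_{\lambda,\lambda^+}$ holds if, whenever $S\subseteq\lambda^+$ is stationary and $F$ is a family of fewer than $\lambda$ functions from $\lambda^+$ to $\lambda$, there are $\delta<\lambda^+$ and a set $T\subseteq S\cap\delta$, stationary in $\delta$, such that
$$\Big|\bigcup_{f\in F}f[T]\Big|<\cf\delta.$$
\end{definition}

By adding constant functions to $F$, we can make $\cf\delta$ larger than any given $\mu<\lambda$. The next proposition explains the name.

\begin{proposition}\label{prop: arity}
$\Delta_{\lambda,\lambda^+}$ is equivalent to the statement obtained from Definition~\ref{def: unary} by allowing functions $f\colon(\lambda^+)^n\to\lambda$ of every finite arity $n$, with $f[T^n]$ in place of $f[T]$. In particular it implies $\Delta^1_{\lambda,\lambda^+}$.
\end{proposition}

\begin{proof}
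Given $S$ and $F$, apply $\Delta_{\lambda,\lambda^+}$ to a rich algebra whose operations include $F$. We get a subalgebra $B$; let $\delta=\sup B$ and $T=S\cap B$. The values of the functions on $T$ lie in $B\cap\lambda$. This is a proper initial segment of $B$, so its size is below $\otp B=\cf\delta$.

Conversely, let $S$ and $A$ be given; we may assume that $A$ is rich. Let $F$ consist of the term functions of $A$, with values $\geq\lambda$ replaced by $0$. Take $\delta$ and $T$ for $F$, and let $B$ be the subalgebra generated by $T$. By \eqref{eq: order type},
$$\otp B\leq|B\cap\lambda|^+\leq\cf\delta\leq\otp T\leq\otp B.$$
So $\otp B=\cf\delta$, and $T$ is cofinal in $B$.
\end{proof}

\begin{definition}
A \emph{transversal} of an indexed family of sets is an injective choice function. $\PT(\theta,\mu)$ is the statement that a family of $\theta$ sets, each of size less than $\mu$, has a transversal whenever all its subfamilies of size less than $\theta$ have one.
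\end{definition}

\begin{fact}\label{fact}
\begin{enumerate}
\item (\cite{Shelah85}; see \cite[Ch.~VII]{EklofMekler}) For regular uncountable $\theta$, every almost free Abelian group of size $\theta$ is free if and only if $\PT(\theta,\aleph_1)$ holds.
\item (\cite{MilnerShelah,MagidorShelah}) $\PT(\theta,\aleph_1)$ fails for every regular $\theta<\aleph_{\omega^2}$.
\item (\cite{Shelah75}) $\PT(\lambda,\mu)$ holds for singular $\lambda$ and $\mu<\lambda$.
\item (\cite[Ch.~III]{ShelahCA}) For regular $\sigma$ there are clubs $G_\eta\subseteq\eta$ of order type $\sigma$, for $\eta<\sigma^{++}$ of cofinality $\sigma$, such that every club of $\sigma^{++}$ contains some $G_\eta$.
\end{enumerate}
\end{fact}

In the second item, the case $\theta=\omega$ is witnessed by M.~Hall's example $\omega,\{0\},\{1\},\{2\},\ldots$

\section{Reflection and transversals}

Our main result is the following.

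\begin{theorem}\label{thm: main}
Let $\lambda=\aleph_{\omega^2}$. The following are equivalent.
\begin{enumerate}
\item Every almost free Abelian group of size $\lambda^+$ is free.
\item $\PT(\lambda^+,\mu)$ holds for every $\mu<\lambda$.
\item $\Delta^1_{\lambda,\lambda^+}$ holds.
\end{enumerate}
Items 2 and 3 are also equivalent for every singular $\lambda<\aleph_{\omega_1}$, and for every strong limit $\lambda$ of countable cofinality.
\end{theorem}

In this section we develop the tools, and the proof is completed in Section~\ref{sec: main}.

The main implication is from 1 to 3, and it meets two obstacles. First, groups only give information about families of countable sets, while $F$ may have any size below $\lambda$. Second, the reflection point must have cofinality above $|F|$, while a family built from ladders on $S$ may already fail to have a transversal at a reflection point of small cofinality.

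We therefore begin with a special case of item 3, which has countably many functions and a stationary set of uncountable cofinality. Repeated use of this case will push the reflection points of any stationary set $S$ to arbitrarily high cofinality. We then apply it once more, to $\Tr(S)$ instead of $S$, after coding by countably many ordinals all the values that $F$ takes on a club below each point of $\Tr(S)$.

\subsection{From reflection to compactness}

The usual applications of the Delta reflection use a subalgebra, which the unary principle does not provide. The next lemma takes its place.

\begin{lemma}\label{lem: no choice}
Assume $\Delta^1_{\lambda,\lambda^+}$. Let $\mu<\lambda$ be infinite, let $S\subseteq\lambda^+$ be stationary, and let $z_\alpha\subseteq\alpha$ have size at most $\mu$ for $\alpha\in S$. Then there is $S'\subseteq S$ with $|S'|<\lambda$ such that every choice function for $\tup{z_\alpha\mid\alpha\in S'}$ takes some value more than $\mu$ times.
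\end{lemma}

\begin{proof}
Applying the principle to the intersections of $S$ with clubs, we see that $\Tr(S)$ is stationary. Choose $\theta$ such that $S^*=(\Tr(S)\cap E_\theta)\setminus(\lambda+1)$ is stationary. Increasing $\mu$, we may assume that $\theta\leq\mu$. For $\beta\in S^*$ fix a club $C_\beta\subseteq\beta\setminus\lambda$ of order type $\theta$, and let
$$y_\beta=\mu\cup\{e_\varepsilon^{-1}(\xi)\mid\varepsilon\in C_\beta\text{ and }\xi\in z_\alpha\cap\varepsilon\text{ for some }\alpha\in S\cap C_\beta\}.$$
These are subsets of $\lambda$ of size $\mu$, so they are enumerated by $\mu$ functions of $\beta$. Hence there are $\delta$ and a stationary $T\subseteq S^*\cap\delta$ such that $X=\bigcup_{\beta\in T}y_\beta$ satisfies $\mu\leq|X|<\cf\delta$.

Fix a club $C\subseteq\delta\setminus\lambda$ of order type $\cf\delta$, and let
$$S'=\Big\{\alpha\in S\cap C\ \Big|\ z_\alpha\subseteq\bigcup_{\varepsilon\in C\cap\alpha}e_\varepsilon[X]\Big\}.$$
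We claim that $S'$ is stationary in $\delta$. Given a club $D\subseteq C$, pick $\beta\in T\cap\acc D$. Then $D\cap C_\beta$ is a club in $\beta$ and $\beta\in\Tr(S)$, so there is $\alpha\in S\cap\acc(D\cap C_\beta)$. For $\xi\in z_\alpha$ choose $\varepsilon\in D\cap C_\beta$ with $\xi<\varepsilon<\alpha$. Then $e_\varepsilon^{-1}(\xi)\in y_\beta\subseteq X$. Thus $\alpha\in S'\cap D$.

Let $g$ be a choice function for $\tup{z_\alpha\mid\alpha\in S'}$. By Fodor's lemma there is one $\varepsilon\in C$ such that $g(\alpha)\in e_\varepsilon[X]$ for $\cf\delta$ many $\alpha$. As $|X|<\cf\delta$, some value is taken $\cf\delta>\mu$ times.
\end{proof}

\begin{proposition}\label{prop: sufficiency}
$\Delta^1_{\lambda,\lambda^+}$ implies $\PT(\lambda^+,\mu)$ for every $\mu<\lambda$.
\end{proposition}

\begin{proof}
Let $\tup{x_i\mid i<\lambda^+}$ be a family of subsets of $\lambda^+$ of size less than $\mu$, all of whose smaller subfamilies have transversals. The set $C$ of those $\alpha$ such that $x_i\subseteq\alpha$ for all $i<\alpha$ is a club containing $0$. Let $S$ be the set of $\alpha\in C$ for which there is $J_\alpha\subseteq\lambda^+\setminus\alpha$ of size at most $\lambda$ such that $\tup{x_i\setminus\alpha\mid i\in J_\alpha}$ has no transversal. Note that $0\notin S$.

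Suppose that $S$ is stationary. By Fact~\ref{fact}(3) we can take $|J_\alpha|<\lambda$. Shrinking $S$ and increasing $\mu$, we may assume that $\mu$ is infinite, that $|J_\alpha|\leq\mu$, and that $J_\alpha\subseteq\alpha'$ for $\alpha<\alpha'$ in $S$. So the sets $J_\alpha$ are pairwise disjoint. Apply Lemma~\ref{lem: no choice} to $z_\alpha=\alpha\cap\bigcup_{i\in J_\alpha}x_i$ to get $S'$. The subfamily indexed by $\bigcup_{\alpha\in S'}J_\alpha$ has a transversal $g$. For each $\alpha\in S'$, the choice of $J_\alpha$ gives $i\in J_\alpha$ with $g(i)\in z_\alpha$. This yields a transversal of $\tup{z_\alpha\mid\alpha\in S'}$, a contradiction.

So there is a club $D\subseteq C\setminus S$ with $0\in D$. For consecutive $\alpha<\alpha'$ in $D$, the family $\tup{x_i\mid\alpha\leq i<\alpha'}$ has a transversal with values in $[\alpha,\alpha')$. The union of these is a transversal of the whole family.
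\end{proof}

\subsection{From compactness to reflection}

In the next two lemmas we fix the following objects:
\begin{itemize}
\item a regular cardinal $\theta$ and a cardinal $\mu$, with $\omega\leq\theta\leq\mu<\lambda$;
\item a stationary set $S\subseteq E_\theta$;
\item for $\alpha\in S$, an increasing cofinal map $c_\alpha\colon\theta\to\alpha$ and a nonempty countable set $y_\alpha\subseteq\lambda$ with $|y_\alpha|<\theta$.
\end{itemize}

\begin{definition}
The sequence $\tup{y_\alpha\mid\alpha\in S}$ \emph{reflects above $\mu$} if there are $\delta<\lambda^+$ with $\cf\delta>\mu$ and a stationary $T\subseteq S\cap\delta$ such that $|\bigcup_{\alpha\in T}y_\alpha|<\cf\delta$.
\end{definition}

A \emph{labelled tail} of $\alpha$ is a set of the form
$$L_\alpha=\{(c_\alpha(j),u_\alpha)\mid j_\alpha\leq j<\theta\},$$
where $j_\alpha<\theta$ and $u_\alpha\in y_\alpha$. If $\mu>\theta$, we call a family of labelled tails \emph{thin} when each pair belongs to at most $\mu$ of them. If $\mu=\theta$, we call it thin when each pair belongs to only finitely many of them.

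\begin{lemma}\label{lem: tails}
If $\tup{y_\alpha\mid\alpha\in S}$ does not reflect above $\mu$, then for every $\delta<\lambda^+$ there is a thin family $\tup{L_\alpha\mid\alpha\in S\cap\delta}$.
\end{lemma}

\begin{proof}
We prove by induction on $\delta$ that for every $\gamma<\delta$ there is a thin family indexed by $S\cap(\gamma,\delta]$ with $c_\alpha(j_\alpha)>\gamma$ for all $\alpha$. Successor steps are trivial, since $S$ consists of limit ordinals.

Let $\delta$ be a limit ordinal. We will choose a closed unbounded $D\subseteq\delta$ with minimum $\gamma$. For consecutive $\varepsilon<\varepsilon'$ in $D$ we use the inductive hypothesis on $(\varepsilon,\varepsilon']$. The resulting tails have their first coordinates in $(\varepsilon,\varepsilon')$, so together they form a thin family. It remains to treat the points of $S_0=S\cap\acc D$, and $\delta$ itself if $\delta\in S$. For all of these we take any $j_\alpha$ with $c_\alpha(j_\alpha)>\gamma$. The union of two thin families is thin, and one more tail does no harm. So it suffices to choose $D$ and the labels $u_\alpha$ so that $\tup{L_\alpha\mid\alpha\in S_0}$ is thin.

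If $\cf\delta\leq\mu$, take $D$ of order type $\cf\delta$. When $\cf\delta\leq\theta$, the points of $\acc D$ have cofinality less than $\theta$, so $S_0$ is empty. Otherwise $\mu>\theta$ and $|S_0|\leq\mu$, so any labels will do.

Suppose that $\cf\delta>\mu$. Let $C\subseteq\delta$ be a club of order type $\cf\delta$ with minimum $\gamma$, and for $\varepsilon\in C$ let
$$Y_\varepsilon=\bigcup\{y_\beta\mid\beta\in S\cap C\cap\varepsilon\}.$$
Then $|Y_\varepsilon|<\cf\delta$. Consider $S_1=\{\alpha\in S\cap\acc C\mid y_\alpha\subseteq Y_\alpha\}$. Since $|y_\alpha|<\cf\alpha$, for each $\alpha\in S_1$ there is $\varepsilon\in C\cap\alpha$ with $y_\alpha\subseteq Y_\varepsilon$. If $S_1$ were stationary in $\delta$, Fodor's lemma would show that the sequence reflects above $\mu$. So there is a club $D\subseteq C\setminus S_1$ containing $\gamma$. For $\alpha\in S_0$ choose $u_\alpha\in y_\alpha\setminus Y_\alpha$. These labels are distinct, hence the tails are pairwise disjoint.
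\end{proof}

\begin{lemma}\label{lem: reflects}
The sequence $\tup{y_\alpha\mid\alpha\in S}$ reflects above $\mu$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\PT(\lambda^+,\mu^+)$ holds;
\item[(b)] $\mu=\theta$, $\PT(\lambda^+,\aleph_1)$ holds and $\PT(\theta,\aleph_1)$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose otherwise, so that Lemma~\ref{lem: tails} applies.

In case (a), let $x_\alpha=\ran(c_\alpha)\times y_\alpha\times\mu$. Given $\delta<\lambda^+$, take a thin family on $S\cap\delta$. The map $\alpha\mapsto(c_\alpha(j_\alpha),u_\alpha)$ takes each value at most $\mu$ times, and the third coordinate can be used to make it injective. So all subfamilies of size at most $\lambda$ have transversals, and by $\PT(\lambda^+,\mu^+)$ so does the whole family. The first coordinate of this transversal is regressive, hence constant on a stationary set. There are only $\lambda$ possibilities for the other coordinates, which contradicts injectivity.

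In case (b), fix countable sets $\tup{b_j\mid j<\theta}$ with no transversal, such that every proper initial segment has one. For $\alpha\in S$ and $j<\theta$ define the countable set
$$x_{\alpha,j}=\{(0,\alpha,v)\mid v\in b_j\}\cup\{(1,c_\alpha(j),u,j,m)\mid u\in y_\alpha,\ m<\omega\}.$$
Given $\delta<\lambda^+$, take a thin family on $S\cap\delta$. For $j<j_\alpha$, choose from the first part of $x_{\alpha,j}$ according to a transversal of $\tup{b_j\mid j<j_\alpha}$. For $j\geq j_\alpha$, choose $(1,c_\alpha(j),u_\alpha,j,m)$, where $m$ is the number of $\alpha'\in S\cap\alpha$ with $(c_\alpha(j),u_\alpha)\in L_{\alpha'}$. This number is finite because $\mu=\theta$. These choices form a transversal of the subfamily with $\alpha<\delta$.

By $\PT(\lambda^+,\aleph_1)$, the whole family has a transversal $g$. Since $\tup{b_j\mid j<\theta}$ has none, for each $\alpha\in S$ there is $j$ such that $g(\alpha,j)$ has the form $(1,\varepsilon,u,j,m)$ with $\varepsilon<\alpha$. As before, $\varepsilon$ is constant on a stationary set and there are only $\lambda$ possibilities for $(u,j,m)$, a contradiction.
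\end{proof}

To pass from countably many functions to arbitrary families $F$ we use a standard covering property.

\begin{lemma}\label{lem: cover}
Suppose that $\lambda<\aleph_{\omega_1}$, or that $\lambda$ is a strong limit of countable cofinality. For every infinite $\theta<\lambda$ there is $\mathcal P\subseteq[\lambda]^{\leq\theta}$ of size at most $\lambda$ such that each member of $[\lambda]^{\leq\theta}$ is covered by countably many members of $\mathcal P$.
\end{lemma}

\begin{proof}
In the second case take the bounded members of $[\lambda]^{\leq\theta}$. In the first case we find such a family on $\nu$, of size at most $\nu$, by induction on the cardinals $\nu\in[\theta,\lambda]$. For $\nu=\theta$ take $\{\theta\}$. For $\nu>\theta$, transfer the earlier families by bijections to the ordinals in $[\theta,\nu)$, and take their union. This works because a subset of $\nu$ of size at most $\theta$ is bounded when $\nu$ is a successor cardinal, and is a countable union of bounded sets otherwise.
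\end{proof}

\begin{proposition}\label{prop: upgrade}
Let $\lambda$ be as in Lemma~\ref{lem: cover}, and assume the following.
\begin{enumerate}
\item[(i)] For every regular uncountable $\theta<\lambda$ and every stationary $S\subseteq E_\theta$, every sequence $\tup{y_\alpha\mid\alpha\in S}$ of nonempty countable subsets of $\lambda$ reflects above $\theta$.
\item[(ii)] For every stationary $S\subseteq\lambda^+$, there are unboundedly many regular $\theta<\lambda$ such that $\Tr(S)\cap E_\theta$ is stationary.
\end{enumerate}
Then $\Delta^1_{\lambda,\lambda^+}$ holds.
\end{proposition}

\begin{proof}
Let $S$ and $F$ be given. By (ii), choose an uncountable regular $\theta\geq|F|$ such that $S^*=\Tr(S)\cap E_\theta$ is stationary. Let $\{P_\xi\mid\xi<\lambda\}$ be the family given by Lemma~\ref{lem: cover} for $\theta$. For $\beta\in S^*$ fix a club $C_\beta\subseteq\beta$ of order type $\theta$, and a nonempty countable $y_\beta\subseteq\lambda$ such that
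$$\bigcup_{f\in F}f[C_\beta]\subseteq\bigcup_{\xi\in y_\beta}P_\xi.$$
By (i) there are $\delta$ with $\cf\delta>\theta$ and a stationary $T^*\subseteq S^*\cap\delta$ such that $Y=\bigcup_{\beta\in T^*}y_\beta$ has size less than $\cf\delta$. Let
$$T=S\cap\bigcup_{\beta\in T^*}C_\beta.$$
The values of $F$ on $T$ lie in $\bigcup_{\xi\in Y}P_\xi$, which has size at most $|Y|\cdot\theta<\cf\delta$. Finally, $T$ is stationary in $\delta$. Indeed, if $D\subseteq\delta$ is a club and $\beta\in T^*\cap\acc D$, then $D\cap C_\beta$ is a club in $\beta$, so it meets $S$.
\end{proof}

\section{Almost free groups and Delta reflection at \texorpdfstring{$\aleph_{\omega^2+1}$}{aleph omega 2 + 1}}\label{sec: main}

In this section we prove Theorem~\ref{thm: main} and draw its consequences. What is still missing is condition (ii) of Proposition~\ref{prop: upgrade}. We obtain it from a sequence that can reflect at very few cofinalities. The construction is due to Shelah (see \cite[Section 2]{AbrahamMagidor}, and \cite{KMS} for $\aleph_\omega$); we include the proof of the form that we need.

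\begin{lemma}\label{lem: sparse}
If $\cf\lambda=\omega$, there are nonempty countable sets $s_\beta\subseteq\lambda$, for $\beta<\lambda^+$, such that for every infinite $\nu<\lambda$, no set of size $\nu$ contains $s_\beta$ for $\nu^{+4}$ many $\beta$.
\end{lemma}

\begin{proof}
Let $\tup{\lambda_n\mid n<\omega}$ be an increasing sequence of regular cardinals cofinal in $\lambda$. For limit $\varepsilon<\lambda^+$ fix a closed unbounded $C_\varepsilon\subseteq\varepsilon$ of order type $\cf\varepsilon$. Any $\lambda$ members of $\prod_n\lambda_n$ are bounded in the order $<^*$ of eventual domination. So there is a $<^*$-increasing sequence $\tup{f_\beta\mid\beta<\lambda^+}$ in $\prod_n\lambda_n$ such that, for limit $\varepsilon$, the pointwise supremum of $\{f_\alpha\mid\alpha\in C_\varepsilon\}$ is $<^*f_{\varepsilon+1}$. Let $s_\beta=\ran f_\beta$.

Let $A\subseteq\lambda^+$ have order type $\nu^{+4}$, and put $\delta=\sup A$ and $\sigma=\nu^+$. We show that $\bigcup_{\beta\in A}s_\beta$ has size at least $\sigma$. Take the clubs $G_\eta$ of Fact~\ref{fact}(4). We define a continuous increasing sequence $\tup{\xi_i\mid i\leq\sigma^{++}}$ below $\delta$, starting with $\xi_0=0$. Given $\xi_j$ for $j\leq i$, let $h_{\eta,i}$ be the pointwise supremum of $\{f_{\xi_j}\mid j\in G_\eta,\ j\leq i\}$. Choose $\xi_{i+1}\in A$ above $\xi_i$ so that for every $\eta$, if $h_{\eta,i}<^*f_\xi$ for some $\xi<\delta$, then $h_{\eta,i}<^*f_{\xi_{i+1}}$. This is possible since $\cf\delta>\sigma^{++}$.

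Let $\varepsilon=\xi_{\sigma^{++}}<\delta$, and choose $\eta$ such that $\xi_j\in C_\varepsilon$ for all $j\in G_\eta$. Then $h_{\eta,i}<^*f_{\varepsilon+1}$ for all $i$. Hence if $i\in G_\eta$ and $i'$ is the next element of $G_\eta$, we have for all large $n$
$$h_{\eta,i}(n)<f_{\xi_{i+1}}(n)\leq f_{\xi_{i'}}(n).$$
A single $n$ works for $\sigma$ many $i\in G_\eta$. If $i<k$ are two of them, then
$$f_{\xi_{i+1}}(n)\leq f_{\xi_{i'}}(n)\leq h_{\eta,k}(n)<f_{\xi_{k+1}}(n).$$
This gives $\sigma$ distinct elements of $\bigcup_{\beta\in A}s_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Item 3 implies item 2 by Proposition~\ref{prop: sufficiency}, and item 2 implies item 1 by Fact~\ref{fact}(1).

Assume item 2, for any $\lambda$ as in Lemma~\ref{lem: cover}. Condition (i) of Proposition~\ref{prop: upgrade} follows from Lemma~\ref{lem: reflects}(a). For (ii), we may assume that $S\subseteq E_\theta$ for some $\theta$. Given $\mu\in[\theta,\lambda)$ and a club $C$, apply Lemma~\ref{lem: reflects}(a) to $S\cap C$ with $y_\alpha=\{0\}$. We get a point of $\Tr(S)\cap C$ of cofinality above $\mu$. So such points form a stationary set, and stationarily many of them have the same cofinality. This proves (ii), and hence item 3.

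Finally, let $\lambda=\aleph_{\omega^2}$ and assume item 1. By Fact~\ref{fact}(1,2), Lemma~\ref{lem: reflects}(b) applies to every regular $\theta<\lambda$. This gives (i). Taking $y_\alpha=\{0\}$, it also shows as above that $\Tr(S)$ is stationary whenever $S$ is.

For (ii), let
$$K=\{\aleph_{\omega\cdot k+i}\mid k<\omega,\ 1\leq i\leq3\}.$$
This set has order type $\omega$ and is cofinal in $\lambda$. So it is enough to show that if $\Tr(S)\cap E_\theta$ is stationary, then $\Tr(S)\cap E_{\theta'}$ is stationary for some $\theta'\in K$ above $\theta$.

Let $C$ be a club. Apply (i) to the sets $s_\beta$ of Lemma~\ref{lem: sparse}, for $\beta\in\Tr(S)\cap E_\theta\cap C$. We get $\delta$ with $\cf\delta>\theta$ and a stationary set $T\subseteq\delta$ of such $\beta$, for which $X=\bigcup_{\beta\in T}s_\beta$ has size less than $\cf\delta$. In particular $\delta\in\Tr(S)\cap C$.

Write $\cf\delta=\nu^{+i}$, where $\nu=\aleph_{\omega\cdot k}$ and $1\leq i<\omega$. By induction on $m<\omega$, a set of size at most $\nu^{+m}$ has a family of at most $\nu^{+m}$ subsets of size at most $\nu$ such that each of its countable subsets lies in one of them. Apply this to $X$ with $m=i-1$. Since $|T|\geq\nu^{+i}$, a single set of size at most $\nu$ contains $s_\beta$ for $\nu^{+i}$ many $\beta$. By Lemma~\ref{lem: sparse} we have $i\leq3$, that is, $\cf\delta\in K$.

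As $C$ was arbitrary and $K$ is countable, the required $\theta'$ exists. Proposition~\ref{prop: upgrade} now gives item 3.
\end{proof}

We turn to the consequences. Recall that a graph has \emph{coloring number at most $\mu$} if its vertices can be well ordered so that each vertex has fewer than $\mu$ earlier neighbors.

\begin{coroll}
Suppose that every almost free Abelian group of size $\aleph_{\omega^2+1}$ is free, and let $\mu<\aleph_{\omega^2}$ be infinite. If all smaller subgraphs of a graph of size $\aleph_{\omega^2+1}$ have coloring number at most $\mu$, then so does the graph.
\end{coroll}

\begin{proof}
Let the vertex set be $\lambda^+=\aleph_{\omega^2+1}$. Let $S$ be the set of $\alpha$ such that some $\beta_\alpha\geq\alpha$ has a set $z_\alpha\subseteq\alpha$ of $\mu$ neighbors. If $S$ is not stationary, take a club disjoint from $S$ and containing $0$. Concatenating suitable well orders of its intervals gives the conclusion.

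Otherwise, shrink $S$ so that the $\beta_\alpha$ are distinct, and take $S'$ from Lemma~\ref{lem: no choice}. Let $\prec$ witness that the subgraph on $\bigcup_{\alpha\in S'}(z_\alpha\cup\{\beta_\alpha\})$ has coloring number at most $\mu$. For $\alpha\in S'$ we can choose $g(\alpha)\in z_\alpha$ with $\beta_\alpha\prec g(\alpha)$. Then $g$ takes each value fewer than $\mu$ times, a contradiction.
\end{proof}

\begin{coroll}
Let $\mu<\aleph_{\omega^2}$ be regular and let $G$ be generic for a $\mu$-c.c.\ forcing of any size. Then every almost free Abelian group of size $\aleph_{\omega^2+1}$ is free in $V$ if and only if the same holds in $V[G]$.
\end{coroll}

\begin{proof}
The two models have the same $\lambda=\aleph_{\omega^2}$ and the same $\lambda^+$, so it suffices to compare $\Delta^1_{\lambda,\lambda^+}$.

Suppose that it holds in $V$. Let $p$ force that $\dot S$ is stationary and that $\dot F$ is a family of functions indexed by $\chi$, where $\mu\leq\chi<\lambda$. The set $S^*$ of those $\alpha$ for which some $p_\alpha\leq p$ forces $\alpha\in\dot S$ is stationary. For each $\alpha$, the functions in $\dot F$ have at most $\chi$ possible values at $\alpha$. So there are $\delta$ with $\cf\delta>\chi$ and a stationary $T\subseteq S^*\cap\delta$ on which there are fewer than $\cf\delta$ possible values in all. If $p$ forced $\{\alpha\in T\mid p_\alpha\in\dot G\}$ to be nonstationary in $\delta$, then by the chain condition it would force this set to miss a fixed club $D\in V$. Any $p_\alpha$ with $\alpha\in T\cap D$ contradicts this. So some extension of $p$ forces this set to be a witness.

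Suppose that the principle holds in $V[G]$, and let $S,F\in V$. The set $S$ remains stationary, so there are $\delta$ and $T$ for $S$ and $F$ in $V[G]$, with $\cf\delta>\mu$. Cover $\bigcup_{f\in F}f[T]$ by a set $X\in V$ of size less than $\cf\delta$. Then $\{\alpha\in S\cap\delta\mid f(\alpha)\in X\text{ for all }f\in F\}$ is a witness in $V$.
\end{proof}

The Delta reflection asks for a subalgebra of regular order type, and for reflection of $S$ in that subalgebra. We now show that at a strong limit the unary principle gives the first of these for operations of every arity. Recall that $(\lambda^+,\lambda)\twoheadrightarrow(\nu^+,\nu)$ means that every structure on $\lambda^+$ in a countable language has an elementary substructure $B$ with $|B|=\nu^+$ and $|B\cap\lambda|=\nu$.

\begin{lemma}\label{lem: subalgebra}
Let $\lambda$ be a strong limit of countable cofinality, and assume $\Delta^1_{\lambda,\lambda^+}$. Let $A$ be a rich algebra with at most $\mu$ operations, where $\mu<\lambda$ is infinite. Then for some $\nu\in[\mu,\lambda)$ there is a subalgebra $B$ with $\otp B=\nu^+$ and $|B\cap\lambda|=\nu$.
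\end{lemma}

\begin{proof}
Let $\tup{\lambda_n\mid n<\omega}$ be an increasing sequence of regular cardinals above $\mu$, cofinal in $\lambda$. The set $H=\bigcup_nH(\lambda_n)$ has size $\lambda$. We identify the terms of $A$ with ordinals below $\mu$.

We define countable sets $y_\beta\subseteq H$ by recursion on $\beta\in[\lambda,\lambda^+)$. For $n<\omega$ let $I_{\beta,n}=\{\xi<\lambda_n\mid e_\beta(\xi)\geq\lambda\}$, and take
\begin{itemize}
\item an injection $\pi_{\beta,n}$ from $\bigcup\{y_{e_\beta(\xi)}\mid\xi\in I_{\beta,n}\}$ into $\lambda_n$;
\item the function $G_{\beta,n}$ on $I_{\beta,n}$ given by $G_{\beta,n}(\xi)=\pi_{\beta,n}[y_{e_\beta(\xi)}]$;
\item the partial function $g_{\beta,n}(t,\vec a)=t(\vec a,\beta)$, defined for terms $t$ and tuples $\vec a$ from $\lambda_n$ whenever this value is below $\lambda_n$.
\end{itemize}
Let
$$y_\beta=\{g_{\beta,n},\ G_{\beta,n},\ \pi_{\beta,n}\restriction H(\lambda_m)\mid n,m<\omega\}.$$

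Say that $Y\subseteq H$ is \emph{crowded below $\delta$} if $|Y|\geq\mu$ and $y_\alpha\subseteq Y$ for more than $|Y|$ many $\alpha<\delta$. Identifying $H$ with $\lambda$ and applying $\Delta^1_{\lambda,\lambda^+}$, we see that some set is crowded below some $\delta<\lambda^+$. Let $\delta$ be the least ordinal for which this happens, and let $Y$ be a witness. Put $\nu=|Y|$ and $W=\{\beta<\delta\mid y_\beta\subseteq Y\}$. Then $\mu\leq\nu<|W|\leq\lambda$.

We claim that
$$X_0=\{e_\beta^{-1}(\alpha)\mid\alpha<\beta\text{ in }W\}$$
has size at most $\nu$. Let $Y_1=\bigcup\{\pi_{\beta,n}[Y]\mid\beta\in W,\ n<\omega\}$. Each element of $Y_1$ is the value of a function in $Y$ at an element of $Y$, so $|Y_1|\leq\nu$. For $G=G_{\beta,n}$ with $\beta\in W$, let
$$Z_G=\{\xi\in\dom G\mid G(\xi)\subseteq Y_1\}.$$
If $\xi\in Z_G$, then $y_{e_\beta(\xi)}$ is contained in $Y\cup\pi_{\beta,n}^{-1}[Y_1]$. This set has size $\nu$ and is not crowded below $\beta$, hence $|Z_G|\leq\nu$. Now $Z_G$ depends only on $G$, and all these functions $G$ belong to $Y$. So the union of the sets $Z_G$ has size at most $\nu$. This union contains $X_0$: if $\alpha<\beta$ are in $W$ and $\xi=e_\beta^{-1}(\alpha)<\lambda_n$, then $G_{\beta,n}(\xi)=\pi_{\beta,n}[y_\alpha]\subseteq Y_1$. This proves the claim.

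Let $X$ be the closure of $X_0$ under the maps $\vec a\mapsto g_{\beta,n}(t,\vec a)$, for $\beta\in W$, $n<\omega$ and terms $t$. The functions $g_{\beta,n}$ belong to $Y$, so $|X|\leq\nu$. For $\beta\in W$, the subalgebra $B_\beta$ generated by $X\cup\{\beta\}$ meets $\lambda$ in $X$. It contains $W\cap\beta$, because $X_0\subseteq X$. Thus the $B_\beta$ form a chain, and their union is a subalgebra $B\supseteq W$ with $B\cap\lambda=X$. By \eqref{eq: order type}, $\nu^+\leq\otp B\leq|X|^+\leq\nu^+$.
\end{proof}

\begin{coroll}\label{cor: chang}
Suppose that $\aleph_{\omega^2}$ is a strong limit and that every almost free Abelian group of size $\aleph_{\omega^2+1}$ is free. Then $(\aleph_{\omega^2+1},\aleph_{\omega^2})\twoheadrightarrow(\nu^+,\nu)$ for unboundedly many $\nu<\aleph_{\omega^2}$.
\end{coroll}

\begin{proof}
Otherwise there is an infinite $\mu<\aleph_{\omega^2}$ such that each of the countably many cardinals $\nu\in[\mu,\aleph_{\omega^2})$ has a counterexample. Put Skolem functions for all these structures into one rich algebra. Theorem~\ref{thm: main} and Lemma~\ref{lem: subalgebra} give a contradiction.
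\end{proof}

\section{Open questions}

The subalgebra found in Lemma~\ref{lem: subalgebra} need not reflect a prescribed stationary set. This is the remaining gap between our results and a converse for the full Delta reflection.

\begin{question}
Does $\Delta^1_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$ imply $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$, at least under GCH?
\end{question}

Theorem~\ref{thm: main} needs no assumption on cardinal arithmetic at $\aleph_{\omega^2}$, whereas the coding in Lemma~\ref{lem: subalgebra} does.

\begin{question}
Does Corollary~\ref{cor: chang} hold when $\aleph_{\omega^2}$ is not a strong limit?
\end{question}

\end{document}
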